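\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{theorem}

\def\R{\mathbb{R}}
\def\W{\mathbb{W}}
\def\I{\mathbb{I}}
\def\J{\mathbb{J}}
\def\E{\mathbb{E}}
\def\bE{{\bf E}}
\def\1{{\bf 1}}
\def\mM{\mathfrak{M}}
\def\cF{{\cal F}}
\def\cG{{\cal G}}
\def\cH{{\cal H}}
\def\cD{{\cal D}}

\theorembodyfont{\itshape}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\mib}[1]{\boldsymbol{#1}}
\numberwithin{equation}{section}

\begin{document}

\title{\bf A Direct Proof of the Complex Brownian Motion
Representation of the Dyson Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Katori and Tanemura showed that Dyson's Brownian motion model with
$\beta=2$ can be written as a system of independent complex Brownian
motions weighted by a determinant. Their proof starts from the
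realization of the model as an $h$-transform of absorbing Brownian motion,
and removes the absorption by a reflection argument.
We give a short proof that starts from the stochastic differential
equations and needs neither step. It rests on one elementary fact:
a smooth antisymmetric function is smoothly divisible by the Vandermonde
determinant. This fact identifies the weight, and together with
It\^o's formula it shows that the two sides of the representation obey
the same recursion. The noncolliding property and the $h$-transform
then follow as consequences.

\vskip 0.3cm
\noindent{\bf AMS 2020 Subject classifications:}
60B20, 60G44, 60H10, 60J65

\vskip 0.3cm
\noindent{\bf Keywords:}
the Dyson model, complex Brownian motions, determinantal martingale,
antisymmetric functions, heat equation
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and Results}
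%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The \textit{Dyson model} \cite{Dys62} describes $n$ Brownian particles
on the line that repel each other according to the stochastic
differential equations (SDEs)
\begin{equation}
dX_i(t)=dB_i(t)+\sum_{j: j \neq i}\frac{dt}{X_i(t)-X_j(t)},
\qquad 1 \leq i \leq n.
\label{eqn:SDE}
\end{equation}
Here $\mib{B}=(B_1,\dots,B_n)$ is a standard Brownian motion started at
the origin, relative to some filtration $\{\cH(t)\}_{t \geq 0}$.
A solution is a continuous adapted process $\mib{X}$ that satisfies
(\ref{eqn:SDE}), with $1/(X_i-X_j)$ locally integrable in time
for $i \neq j$. Solutions exist \cite{RS93}; in what follows
$\mib{X}$ is any one of them. Put
\[
\W_n=\{\mib{x} \in \R^n : x_1<\cdots<x_n\},
\qquad
h(\mib{x})=\prod_{1 \leq i<j \leq n}(x_j-x_i).
\]
Wherever $h \neq 0$, the drift in (\ref{eqn:SDE}) equals $\nabla h/h$.

Let $\xi=\sum_{i=1}^n \delta_{u_i}$ be a configuration without multiple
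points, labeled so that $\mib{u} \in \W_n$. Start $\mib{X}$ at $\mib{u}$,
write $\E_{\xi}$ for the expectation, and set
$\Xi(t)=\sum_{i=1}^n \delta_{X_i(t)}$. This process takes values in the
space $\mM$ of locally finite point measures on $\R$, with the vague
topology. On the space of continuous $\mM$-valued paths, $\cF(t)$ denotes
the $\sigma$-field generated by the configurations at times $s \leq t$.
For $0<t_1<\cdots<t_M$ and continuous real functions
$f_{t_1},\dots,f_{t_M}$ with compact supports, define
\[
\Psi_{\xi}^{\mib{t}}[\mib{f}]
=\E_{\xi}\left[\exp\left\{\sum_{m=1}^M
\int_{\R} f_{t_m}(x)\,\Xi(t_m,dx)\right\}\right],
\qquad \chi_{t_m}=e^{f_{t_m}}-1.
\]

For $\mib{v} \in \R^p$, let $\bE_{\mib{v}}$ be the expectation for
independent complex Brownian motions (CBMs) $Z_j=V_j+\sqrt{-1}\,W_j$
with $Z_j(0)=v_j$, $j \in \I_p=\{1,\dots,p\}$. Thus the $V_j$ and $W_j$
are independent standard real Brownian motions.
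The Lagrange polynomials of $\xi$ are
\[
\Phi_{\xi}^{u_i}(z)=\prod_{k: k \neq i}\frac{z-u_k}{u_i-u_k},
\qquad z \in \mathbb{C},
\]
and they satisfy $\Phi_{\xi}^{u_i}(u_j)=\delta_{ij}$.
The purpose of this paper is to give a simpler proof of the following
theorem.

\begin{theorem}[Katori and Tanemura {\cite[Theorem 1.1]{KT13}}]
\label{thm:main}
Let $0<t \leq T<\infty$. Every bounded $\cF(t)$-measurable function $F$
satisfies
\begin{equation}
\E_{\xi}\big[F(\Xi(\cdot))\big]
=\bE_{\mib{u}}\left[F\left(\sum_{i=1}^n \delta_{V_i(\cdot)}\right)
\det_{i,j \in \I_n}\Big[\Phi_{\xi}^{u_i}(Z_j(T))\Big]\right].
\label{eqn:main}
\end{equation}
Moreover, if $t_M \leq T$, then
\begin{align}
\Psi_{\xi}^{\mib{t}}[\mib{f}]
=\sum_{p=0}^n \sum_{(\J_m)_{m=1}^M}
\int_{\W_p}\xi^{\otimes p}(d\mib{v})\,
\bE_{\mib{v}}\Bigg[&\prod_{m=1}^M \prod_{j \in \J_m}
\chi_{t_m}(V_j(t_m))
\nonumber\\
&\times\det_{i,j \in \I_p}\Big[\Phi_{\xi}^{v_i}(Z_j(T))\Big]\Bigg].
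\label{eqn:expansion}
\end{align}
The inner sum is over the sets $\J_1,\dots,\J_M$ whose union is $\I_p$,
and the term with $p=0$ is $1$.
\end{theorem}

The equality (\ref{eqn:main}) is called the \textit{CBM representation}.
It was used in \cite{KT13} to derive the correlation kernel of the model
and to study infinite systems, and it is an input to the recent work of
Assiotis and Li \cite{AL26}.
The proof in \cite{KT13} first quotes Grabiner's theorem \cite{Gra99}
that the solution of (\ref{eqn:SDE}) is the $h$-transform of Brownian
motion absorbed at the boundary of $\W_n$. It then shows that the
absorbed paths cancel, by exchanging two particles at the first collision
in the manner of Karlin and McGregor \cite{KM59}. Finally it converts
the weight into a determinant of CBMs. The later treatments known to us,
\cite{Kat14} and \cite[Section 1.6]{Kat22}, also pass through
the $h$-transform.

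That route introduces an absorbing boundary and then removes it, although
no boundary appears in (\ref{eqn:main}). We stay on the whole of $\R^n$.
The point is that the heat flow preserves antisymmetry. Hence, for a
smooth symmetric function $g$ with compact support, the quotient
\begin{equation}
q=\frac{1}{h}\,e^{r\Delta/2}(hg)
\label{eqn:idea}
\end{equation}
is smooth and bounded, even where $h$ vanishes. On each side of
(\ref{eqn:main}), observing $g$ at time $a+r$ turns out to be the same as
observing $q$ at time $a$, and the theorem follows by induction on the
number of observations. The only general theorems needed are
It\^o's formula and the monotone class theorem. There is no change of
measure, collision time or reflection of paths, and we do not need to know
that $\mib{X}$ is Markov, noncolliding or unique in law.

The ingredients are classical. Conjugation by $h$ goes back to the radial
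part of the Laplacian on Hermitian matrices; see \cite{IZ80}. It is used
to turn the forward equation of the Dyson model into the heat equation in
\cite[Section 3.1]{Tao12} and \cite[Section 6.3.2]{Pes25}.
Determining finite-dimensional distributions from a backward equation is
the standard uniqueness argument for martingale problems \cite{SV79},
and Lemma \ref{lem:division} below is Hadamard's lemma applied
repeatedly. The identity (\ref{eqn:weight}) and the averaging of columns
in Step 4 are from \cite{KT13}; both are proved here. Our contribution is
to apply the backward equation across the walls of $\W_n$, to both sides
of (\ref{eqn:main}) at once, and to obtain the required algebra from the
same lemma.

The usual order of deduction can now be reversed, and the known facts
\cite{RS93,Gra99} on which the earlier proof rests become consequences.
Let $\tau=\inf\{s>0 : h(\mib{V}(s))=0\}$, and write $\1(\cdot)$ for
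an indicator.

\begin{corollary}
\label{cor:h}
Almost surely $\mib{X}(s) \in \W_n$ for all $s \geq 0$. For $t>0$ and
every bounded measurable function $G$ of the labeled path on $[0,t]$,
\begin{equation}
\E_{\xi}[G(\mib{X})]
=\bE_{\mib{u}}\left[\1(\tau>t)\,G(\mib{V})\,
\frac{h(\mib{V}(t))}{h(\mib{u})}\right].
\label{eqn:htransform}
\end{equation}
\end{corollary}

Section \ref{sec:main} contains the whole proof of
Theorem \ref{thm:main}. The corollary is deduced in
Section \ref{sec:cor}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{thm:main}}
\label{sec:main}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Symmetry and antisymmetry refer to permutations of $x_1,\dots,x_n$.
Let ${\rm C}_b^{\infty}$ be the space of smooth functions of
$(r,\mib{x}) \in [0,\infty)\times\R^n$ whose derivatives of every order,
including order zero, are bounded.

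\begin{lemma}
\label{lem:division}
Let $\phi$ be an antisymmetric polynomial in $\mib{x}$, or an
antisymmetric function in ${\rm C}_b^{\infty}$. Then $\phi=hq$, where $q$
is symmetric and belongs to the same class.
\end{lemma}

\noindent{\it Proof.}
We suppress the variable $r$ and write $\mib{e}_j$ for the $j$-th unit
vector. If $\phi$ vanishes on the hyperplane $\{x_i=x_j\}$, then
\[
\phi(\mib{x})=(x_j-x_i)\int_0^1
(\partial_j\phi)\big(\mib{x}-\theta(x_j-x_i)\mib{e}_j\big)\,d\theta.
\]
The integral is in the same class as $\phi$. By continuity it vanishes on
every other hyperplane on which $\phi$ does. An antisymmetric function
vanishes on all the hyperplanes $\{x_i=x_j\}$, so the factors of $h$ can
be divided out one at a time. The quotient is symmetric where $h \neq 0$,
and hence everywhere.
\hfill $\Box$

\vskip 0.3cm
\noindent{\it Step 1: The weight.}
Let $\eta_1,\dots,\eta_n$ be i.i.d.\ complex random variables with finite
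moments. The polynomials $\Delta h$ and
${\rm E}[h(\mib{x}+\mib{\eta})]-h(\mib{x})$ are antisymmetric and of lower
degree than $h$. By the lemma they vanish:
\begin{equation}
\Delta h=0, \qquad {\rm E}[h(\mib{x}+\mib{\eta})]=h(\mib{x}).
\label{eqn:harmonic}
\end{equation}
The polynomial $\det[\Phi_{\xi}^{u_i}(z_j)]$ is antisymmetric and of
degree at most $n-1$ in each variable, so it is a constant multiple of
$h(\mib{z})$. It equals $1$ at $\mib{z}=\mib{u}$, and therefore
\begin{equation}
D:=\det_{i,j \in \I_n}\Big[\Phi_{\xi}^{u_i}(Z_j(T))\Big]
=\frac{h(\mib{Z}(T))}{h(\mib{u})}.
\label{eqn:weight}
\end{equation}
Let $\cG(s)=\sigma(\mib{V}(s'), s' \leq s)$. For $s \leq T$ the variables
$\eta_j=Z_j(T)-V_j(s)$ are i.i.d.\ and independent of $\cG(s)$.
Thus (\ref{eqn:harmonic}) gives
\begin{equation}
\bE_{\mib{u}}[D \mid \cG(s)]=\frac{h(\mib{V}(s))}{h(\mib{u})},
\qquad 0 \leq s \leq T.
\label{eqn:cond}
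\end{equation}

\vskip 0.3cm
\noindent{\it Step 2: One step back in time.}
Let $\cD$ be the set of smooth symmetric real functions on $\R^n$ with
compact supports, and let $g \in \cD$. The function
$\psi(r,\mib{x})={\rm E}[(hg)(\mib{x}+\mib{B}(r))]$ is antisymmetric,
solves $\partial_r\psi=\frac12\Delta\psi$, and lies in
${\rm C}_b^{\infty}$. By the lemma, $\psi=hq$ for a symmetric
$q \in {\rm C}_b^{\infty}$, and $q(0,\cdot)=g$. Since $\Delta h=0$,
the heat equation for $hq$ reads
\[
\partial_r q=\frac12\Delta q+\frac{\nabla h}{h}\cdot\nabla q
\qquad \mbox{where } h \neq 0.
\]
Fix $0 \leq a \leq b \leq T$. As $h(\mib{X}(s)) \neq 0$ for almost every
$s$, It\^o's formula shows that $q(b-s,\mib{X}(s))$, $0 \leq s \leq b$,
has no drift. It is bounded, so it is a martingale.
With $\widetilde{g}=q(b-a,\cdot)$ we get
\begin{equation}
\E_{\xi}[g(\mib{X}(b)) \mid \cH(a)]=\widetilde{g}(\mib{X}(a)).
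\label{eqn:stepX}
\end{equation}
The definition of $\psi$ gives
$\bE_{\mib{u}}[(hg)(\mib{V}(b)) \mid \cG(a)]=(h\widetilde{g})(\mib{V}(a))$.
By (\ref{eqn:cond}) at the times $b$ and $a$, this says that
\begin{equation}
\bE_{\mib{u}}[g(\mib{V}(b))\,D \mid \cG(a)]
=\bE_{\mib{u}}[\widetilde{g}(\mib{V}(a))\,D \mid \cG(a)].
\label{eqn:stepV}
\end{equation}

\vskip 0.3cm
\noindent{\it Step 3: Proof of (\ref{eqn:main}).}
We show by induction on $k$ that, for $0 \leq s_1<\cdots<s_k \leq t$ and
$g_1,\dots,g_k \in \cD$,
\begin{equation}
\E_{\xi}\left[\prod_{m=1}^k g_m(\mib{X}(s_m))\right]
=\bE_{\mib{u}}\left[D\prod_{m=1}^k g_m(\mib{V}(s_m))\right].
\label{eqn:fdd}
\end{equation}
For $k=0$ both sides are $1$ by (\ref{eqn:cond}). For $k \geq 1$, put
$s_0=0$. By (\ref{eqn:stepX}) and (\ref{eqn:stepV}), the factor $g_k$ at
time $s_k$ may be replaced on both sides by the same smooth symmetric
function $\widetilde{g}_k$ at time $s_{k-1}$. If $k=1$ the new factor is
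the constant $\widetilde{g}_1(\mib{u})$, and otherwise
$g_{k-1}\widetilde{g}_k \in \cD$. Either way we are reduced to the case
$k-1$.

The path functionals $\prod_m g_m(\mib{x}(s_m))$ form a class that
contains $1$ and is closed under products. Since $D$ is integrable, the
monotone class theorem \cite[Chapter 0, \S 2]{RY99} extends
(\ref{eqn:fdd}) to all bounded functionals measurable for the
$\sigma$-field generated by this class. For smooth $\varphi$, the function
$\sum_i\varphi(x_i)$ is a pointwise limit of elements of $\cD$
(use radial cutoffs). Hence $\sum_i\delta_{x_i(s)}$ is measurable for
that $\sigma$-field whenever $s \leq t$, and (\ref{eqn:main}) follows.

\vskip 0.3cm
\noindent{\it Step 4: Proof of (\ref{eqn:expansion}).}
Put $R_j=\prod_{m=1}^M\{1+\chi_{t_m}(V_j(t_m))\}-1$.
By (\ref{eqn:main}) with $t=T$,
\[
\Psi_{\xi}^{\mib{t}}[\mib{f}]
=\bE_{\mib{u}}\Bigg[D\prod_{j=1}^n(1+R_j)\Bigg]
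=\sum_{\J \subset \I_n}\bE_{\mib{u}}\Bigg[D\prod_{j \in \J}R_j\Bigg].
\]
For $j \notin \J$, the $j$-th column of the determinant $D$ is independent
of everything else in the last expectation, so it may be replaced by its
mean. The law of $Z_j(T)-u_j$ is rotation invariant, so this mean is
$(\Phi_{\xi}^{u_i}(u_j))_{i=1}^n=\mib{e}_j$. This leaves the principal
minor of $D$ indexed by $\J$. Grouping the sets $\J$ by their size $p$,
and writing $\mib{v}=(u_j)_{j \in \J}$, we obtain
\[
\Psi_{\xi}^{\mib{t}}[\mib{f}]
=\sum_{p=0}^n\int_{\W_p}\xi^{\otimes p}(d\mib{v})\,
\bE_{\mib{v}}\Bigg[\prod_{j=1}^p R_j\,
\det_{i,j \in \I_p}\Big[\Phi_{\xi}^{v_i}(Z_j(T))\Big]\Bigg].
\]
In the expansion of $\prod_{j=1}^p R_j$, each $j$ selects a nonempty set
of indices $m$. Let $\J_m$ be the set of those $j$ that select $m$.
The selections correspond exactly to the families $(\J_m)_{m=1}^M$ with
union $\I_p$, which gives (\ref{eqn:expansion}).
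\hfill $\Box$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Corollary \ref{cor:h}}
\label{sec:cor}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A continuous path $\mib{x}$ from $\mib{u}$ stays in $\W_n$ during $[0,t]$
if and only if $\inf_{s \leq t}h(\mib{x}(s))^2>0$. This condition depends
only on the unlabeled path. When it holds, the labels are recovered by
listing the particles in increasing order. So the product of $G$ with
the indicator of this condition is an $\cF(t)$-measurable function of the
unlabeled path. By (\ref{eqn:main}) and (\ref{eqn:cond}),
\[
\E_{\xi}\big[\1(\mib{X}([0,t]) \subset \W_n)\,G(\mib{X})\big]
=\bE_{\mib{u}}\left[\1(\tau>t)\,G(\mib{V})\,
\frac{h(\mib{V}(t))}{h(\mib{u})}\right].
\]
The process $h(\mib{V}(\cdot))$ is a continuous martingale by
(\ref{eqn:cond}), and it vanishes at $\tau$. For $G=1$ the right-hand side
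is therefore $\bE_{\mib{u}}[h(\mib{V}(t\wedge\tau))]/h(\mib{u})=1$.
Thus the indicator on the left equals $1$ almost surely for every $t$,
and both assertions follow.
\hfill $\Box$

\end{document}
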